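\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\dW}{d_{\rm Wass}}
\newcommand{\dT}{d_{\rm TV}}
\newcommand{\dF}{d_{\rm FM}}
\newcommand{\WW}{\mathsf W_2}
\newcommand{\scl}{\mathrm{sc}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fact}[1]{\medskip\noindent{\bf Fact #1.}}
\newcommand{\step}[2]{\medskip\noindent\underline{\it Step #1}: {\it #2}.}

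\begin{document}

\title[Correlated Wishart matrices and the GOE]{Exact asymptotics of the distance between Gaussian correlated Wishart matrices and the GOE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wishart matrix of $n$ independent Gaussian rows with an arbitrary $d\times d$ covariance $\Sigma$. We determine its distance to the Gaussian orthogonal ensemble, in Wasserstein distance and in total variation. Our bounds match up to universal constants for all $n,d,\Sigma$. As $n\to\infty$, we obtain exact equivalents with no assumption on $d$ or $\Sigma$. This gives the optimal form of a theorem of Nourdin and Zheng, proves a conjecture of Brennan, Bresler and Huang, and extends the transition profile of R\'acz and Richey to every covariance. For stationary rows, the threshold $d\gg n^3$ persists exactly when there is a spectral density in $L^3$. For fractional noise, it changes at $H=2/3$, and not at $H=5/8$.
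\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mathcal X$ be an $n\times d$ matrix with independent $N(0,\Sigma)$ rows, where $\Sigma\neq0$, and set
\[
W=\frac{\mathcal X\mathcal X^T-(\tr\Sigma)I}{\sqrt{\tr\Sigma^2}}.
\]
The Gaussian matrix with the same mean and covariance is the GOE matrix $G$. It is symmetric, with independent entries $G_{ii}\sim N(0,2)$ and $G_{ij}\sim N(0,1)$, $i<j$. How far is the law of $W$ from that of $G$?

We equip matrices with the Hilbert--Schmidt norm $|\cdot|$. The Wasserstein distance $\dW$ and the Fortet--Mourier distance $\dF$ are defined by the test functions with $\Lip(g)\le1$ and with $\|g\|_\infty+\Lip(g)\le1$, respectively. We write $\WW\ge\dW$ for the quadratic Wasserstein distance and $\dT\in[0,1]$ for the total variation distance.

For $\Sigma=I$, the transition takes place at $d\asymp n^3$ \cite{BDER,JL}. R\'acz and Richey \cite{RR} found the limit of $\dT$ in the critical window, and Meyer \cite{Meyer} gave a non-asymptotic upper bound. Non-Gaussian entries and tensors are treated in \cite{BG,DK,FK,Mik}.

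Nourdin and Zheng \cite{NZ} considered $\Sigma=(s(j-k))_{j,k\le d}$ for a correlation function $s$. With $v_d^2=d^{-1}\tr\Sigma^2$, their main estimate reads, in our normalization,
\begin{equation}\label{NZ}
\dW(W,G)\le\frac1{v_d^2}\sqrt{\frac{192n^3}{d}}\Big(\sum_{|k|\le d}|s(k)|^{4/3}\Big)^{3/2};
\end{equation}
see \cite{BD} for a non-stationary version. For general $\Sigma$, the relevant parameter is
\[
\tau=n^{3/2}\frac{\tr\Sigma^3}{(\tr\Sigma^2)^{3/2}}.
\]
Improving on Eldan and Mikulincer \cite{EM}, Brennan, Bresler and Huang \cite{BBH} showed that $\tau\to0$ implies $\dT\to0$ once the \emph{diagonals are deleted}, whereas $\dT\to1$ if $\tau\to\infty$. They conjectured \cite[Section 2.1]{BBH} that the diagonals can be kept. To our knowledge, no sharp Wasserstein estimate and no transition profile were known for general $\Sigma$.

To state our results, let $\lambda_1\ge\lambda_2\ge\cdots$ be the nonzero eigenvalues of $\Sigma/\sqrt{\tr\Sigma^2}$, and put
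\[
\theta_k=\sqrt n\,\lambda_k,\qquad p_m=\sum_k\theta_k^m,\qquad \pi=\sum_k\lambda_k^2\,\delta_{\theta_k}.
\]
Thus $p_2=n$, $p_3=\tau$, and $\pi$ is a probability measure. Define $\Psi>0$ by
\begin{equation}\label{Psi}
\Psi^2=\sum_{m\ge3}\frac1{m^2}\Big(\sum_k(\theta_k\wedge1)^m\Big)^2+n\sum_{k:\,\theta_k>1}\Big(\theta_k+\frac1{\theta_k}-2\Big)^2 .
\end{equation}
Let $\scl$ be the semicircle law on $[-2,2]$. Let $\mu$ be the centered generalized Marchenko--Pastur law \cite{MP} whose Cauchy transform $S(z)=\int(z-x)^{-1}\mu(dx)$ solves
\begin{equation}\label{MPeq}
zS(z)=1+\int\frac{S(z)^2}{1-\theta S(z)}\,\pi(d\theta),\qquad \operatorname{Im}z>0.
\end{equation}
Its free cumulants are $0,1,p_3/n,p_4/n,\dots$; in particular it has variance one.

\begin{thm}[Wasserstein distance]\label{thmW}\leavevmode
\begin{itemize}
\item[(i)] There are universal constants $c,C>0$ such that, for all $n,d,\Sigma$,
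\[
c\,\Psi\le\dW(W,G)\le\WW(W,G)\le C\,\Psi .
\]
\item[(ii)] Let $n\to\infty$, with $d$ and $\Sigma$ depending on $n$ in an arbitrary way. Then
\[
\dW(W,G)\sim\WW(W,G)\sim n\,\WW(\mu,\scl).
\]
\item[(iii)] If moreover $\Psi=o(n)$, these quantities are equivalent to $\Psi$. More generally, for any $a=a(n)>0$,
\[
\dW(W,aG)\sim\WW(W,aG)\sim\sqrt{\Psi^2+n^2(a-1)^2}.
\]
\end{itemize}
\end{thm}

\begin{obs}
(1) If $\theta_1\le1$, and in particular if $\tau\le1$, then $\tau/3\le\Psi\le\tau$. If $\theta_1>1$, then $\Psi\ge1/3$. Hence $\dW(W,G)\to0$ if and only if $\tau\to0$. For $\Sigma=I$ we get $\dW(W,G)\sim\frac13\sqrt{n^3/d}$ as soon as $n\to\infty$ and $d/n\to\infty$.

(2) The second sum in \eqref{Psi} comes from outlying eigenvalues, as in \cite{BBP}. It shows that $\dW(W,G)\le C\tau$ is false in general. Indeed, if $\theta_1=2$ and $\sum_{k\ge2}\theta_k^3\to0$, then $\tau\to8$ while $\dW(W,G)\sim\sqrt n/2$.

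(3) The main theorem of \cite{NZ} also involves the GOE with the limiting variance. This corresponds to $a=\|s\|_{\ell^2}/v_d$ in (iii).
\end{obs}

Total variation is governed by another series,
\[
\sigma^2=\sum_{m\ge3}\frac{p_m^2}{2m}\in(0,\infty].
\]

\begin{thm}[Total variation]\label{thmT}\leavevmode
\begin{itemize}
\item[(i)] There are universal constants $c,C>0$ such that, for all $n,d,\Sigma$,
\[
c\,(\tau\wedge1)\le\dF(W,G)\le2\dT(W,G)\le C\,(\tau\wedge1).
\]
\item[(ii)] Let $n\to\infty$, with $d$ and $\Sigma$ arbitrary. Then, with $\erf(\infty)=1$,
\[
\dT(W,G)\sim\erf\big(\sigma/\sqrt8\big).
\]
\end{itemize}
\end{thm}

Part (i) proves the conjecture of \cite{BBH}, with the optimal rate. For $n=1$ it is a third moment theorem of the kind known from \cite{NV,NP}. For $\Sigma=I$ and $d/n^3\to t$, part (ii) gives the limit $\erf(1/(4\sqrt{3t}))$ of \cite{RR}. In general all the $p_m$ contribute, as they do in likelihood ratios of spiked models \cite{JO}.

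We now return to the setting of \cite{NZ}.

\begin{cor}[Stationary rows]\label{cor}
Let $\Sigma=(s(j-k))_{j,k\le d}$, with $s$ fixed and $s(0)=1$. Each of $\dW,\dF,\dT$ between $W$ and $G$ tends to zero if and only if $\tau\to0$, and is then of exact order $\tau$. Moreover:
\begin{itemize}
\item[(i)] Always $\tau\ge\sqrt{n^3/d}$. One has $\tau=O(\sqrt{n^3/d})$ if and only if the spectral measure of $s$ has a density in $L^3$. This holds when $s\in\ell^{3/2}(\mathbb Z)$.
\item[(ii)] For fractional noise, $s(k)=\frac12(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H})$, and $d\ge2$,
\[
\tau^2\asymp\begin{cases}n^3/d&\text{if }0<H<2/3,\\ n^3(\log d)^2/d&\text{if }H=2/3,\\ n^3d^{12H-9}&\text{if }2/3<H<3/4,\\ n^3/(\log d)^3&\text{if }H=3/4.\end{cases}
\]
\end{itemize}
\end{cor}

By comparison, the square of the bound \eqref{NZ} is of order $n^3/d$ only for $H<5/8$. It is of order $n^3d^{8H-6}$ for $5/8<H<3/4$, and $n^3/(\log d)^2$ for $H=3/4$.

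Our method is to compute the score of $W$ to first order. We borrow from \cite{BBH} the idea of treating small and large $\lambda_k$ separately, so that the small ones supply Gaussian noise for the large ones. Section 2 contains the score estimates and the proof of Theorem \ref{thmT}. Section 3 deals with outliers and proves Theorem \ref{thmW}. Section 4 proves Corollary \ref{cor} and discusses correlated rows, and Section 5 lists some questions.

\section{Gaussian approximation in the absence of outliers}

\subsection{Preparation}

Diagonalizing $\Sigma$, we may write
\[
W=\sum_k\lambda_kY_k,\qquad Y_k=g_kg_k^T-I,
\]
with independent standard Gaussian vectors $g_k\in\R^n$. When $G$ and the $Y_k$ appear in the same sum, they are independent. For a symmetric matrix $M$, put $\bar M=M/\sqrt n$, and let $\ell(M)$ be the vector of its eigenvalues $\ell_1(M)\ge\dots\ge\ell_n(M)$. For a random vector or matrix, $\|A\|_q=(\E|A|^q)^{1/q}$. Unless stated otherwise, $A=B+o(t)$ means $\|A-B\|_2=o(t)$, and similarly for $O(t)$. Note that $\|G\|_2^2=\|Y_k\|_2^2=n(n+1)$. We shall use the following standard facts.

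\fact1 One has $|\ell(A)-\ell(B)|\le|A-B|$ and $|h(A)-h(B)|\le\Lip(h)|A-B|$. For orthogonally invariant laws, $\dW$ and $\WW$ equal the corresponding distances between eigenvalue vectors. (For the upper bound, conjugate both diagonal matrices by the same Haar matrix.)

\fact2 Let $\xi_k$ be independent standard Gaussian vectors in $\R^r$ and let $c=(c_k)$ be real. Bernstein's inequality and a net argument \cite{Ver} give, with probability at least $1-2e^{-u}$,
\[
\Big\|\sum_kc_k(\xi_k\xi_k^T-I)\Big\|_\op\le C\big(\sqrt{r+u}\,|c|+(r+u)\max_k|c_k|\big).
\]

\fact3 Define $\gamma=(\gamma_i)\in[-2,2]^n$ by $\scl([\gamma_i,2])=i/n$. By rigidity \cite{EYY}, the event $\mathcal R=\{\max_i|\ell_i(\bar G)-\gamma_i|\le n^{-3/5}\}$ has probability $1-O(n^{-q})$ for every $q$.

\fact4 The \emph{relative score} of a random symmetric matrix $M$ is the square-integrable, $M$-measurable symmetric matrix $\varrho_M$ such that
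\[
\E\big[\tr\big(A(M-\varrho_M)\big)\phi(M)\big]=2\,\E[\partial_A\phi(M)]
\]
for all symmetric $A$ and $\phi\in C_c^\infty$. When it exists, $M$ has a density $L$ with respect to the law of $G$, and $\varrho_M=2\nabla\log L(M)$.

For $f\in C^\infty_c(\R)$, let $G_f$ have density proportional to $e^{\tr f(\bar M)}$ with respect to the law of $G$. If $\|f''\|_\infty\le n/4$, its potential has Hessian at least $1/4$, by Fact 1. The logarithmic Sobolev, Talagrand and Pinsker inequalities \cite{BGL,OV} then give
\begin{equation}\label{LSI}
D(M,G_f)\le C\big\|\varrho_M-2n^{-1/2}f'(\bar M)\big\|_2,\qquad\text{where } D:=\WW+\dT .
\end{equation}
The metric $D$ does not increase when both arguments are multiplied by $a\in(0,1]$, or when an independent matrix is added to both.

\fact5 Define Chebyshev polynomials by $U_j(2\cos t)=\sin((j+1)t)/\sin t$ and $T_m(2\cos t)=2\cos mt$. The $U_j$ are orthonormal in $L^2(\scl)$, and
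\begin{gather*}
\sum_{j\ge0}\theta^jU_j(x)=\frac1{1-\theta x+\theta^2},\qquad\int\frac{U_j(x)-U_j(y)}{x-y}\,\scl(dy)=U_{j-1}(x),\\
T_m=U_m-U_{m-2},\qquad xU_{m-1}=U_m+U_{m-2},\qquad T_m'=mU_{m-1}.
\end{gather*}
After centering, the variables $\tr T_m(\bar G)$ converge jointly to independent $N(0,2m)$ variables \cite{Joh}.

\medskip
Fix $\e\in(0,1/4)$; in the rest of this section, constants may depend on $\e$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ near $[-2,2]$ and supported in $\{|x|\le2+\e^2/16\}$. For a finite family $(\theta_k)$ in $[0,1-\e/2]$, with power sums $p_m$ and $\tau=p_3$, set
\begin{equation}\label{fpsi}
f=\chi\sum_{m\ge3}\frac{p_m}{2m}T_m,\qquad\psi=\chi\sum_{m\ge3}\frac{p_m}mU_{m-1},\qquad h_\theta(x)=\chi(x)\frac{x^2-1-\theta x}{1-\theta x+\theta^2}.
\end{equation}
On the support of $\chi$, each derivative of $U_j$ is bounded by $e^{j\e/4}$ times a polynomial in $j$. So the series converge geometrically, and $f,\psi$ have $C^3$ norms $O(\tau)$. They are additive in the family, and they change by $o(\tau)$ when the family is multiplied by $1+o(1)$. Also, $h_\theta(x)$ is bounded and Lipschitz in $(\theta,x)\in[0,1-\e/2]\times\R$. Write $\psi[x,y]$ for the divided difference of $\psi$. By Fact 5, for $x$ near $[-2,2]$,
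\begin{equation}\label{ids}
2f'(x)=\sum_k\theta_k^3h_{\theta_k}(x),\qquad f(x)-\frac x2\psi(x)+\int\psi[x,y]\,\scl(dy)=0 .
\end{equation}

\subsection{Three score estimates}

We start with small weights. Score formulas on Wiener chaos are classical, see \cite{HMP,NN}. Here we derive a family of them and compare two of its members.

\begin{lemma}\label{flat}
Let $\kappa=\sum_k\lambda_k^3=\tau n^{-3/2}$. If $\theta_1\le1/10$, then
\[
\big\|\varrho_W-\kappa\big(W^2-(n+1)I\big)\big\|_2\le Cn\theta_1^2\qquad\text{and}\qquad\|\varrho_W\|_2\le Cn\theta_1 .
\]
\end{lemma}

\begin{proof}
Write $Y[c]=\sum c_kY_k$, with products of sequences taken termwise. By Fact 2, if $|c_k|\le t\lambda_k$ for all $k$, then $\|Y[c]\|_\op$ has $L^q$ norm at most $C_qt\sqrt n$. Take any $b$ with $\lambda_k/2\le b_k\le3\lambda_k/2$ and $\sum b_k\lambda_k=1$, and put
\[
N=\sum_k b_k\lambda_kg_kg_k^T=I+Y[b\lambda],\qquad N'=\sum_k b_k^2\lambda_kg_kg_k^T .
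\]

\step1{negative moments} The weights $w_k=b_k\lambda_k$ sum to one and are at most $w=1/(50n)$. For a unit vector $u$ and $y=1/(2wt)$, concavity of the logarithm gives
\[
\PP(u^TNu\le t)\le e^{yt}\prod_k(1+2yw_k)^{-1/2}\le e^{yt}(1+2yw)^{-1/(2w)}\le(et)^{25n}.
\]
If $\ell_n(N)\le t$ and $\|N\|_\op\le1/t$, then $u^TNu\le3t$ for some $u$ in a fixed $t^2$-net of the sphere. Hence, for $t$ below a universal constant,
\[
\PP(\ell_n(N)\le t)\le(3/t^2)^n(3et)^{25n}+\PP(\|N\|_\op>1/t)\le Ct^{23}.
\]
Thus $\E\|N^{-1}\|_\op^{20}\le C$.

\step2{integration by parts} Let $X$ have columns $g_k$. For symmetric $A$, consider the vector field $V(X)=AN^{-1}X\diag(b)$. The derivative of $W$ along $V$ is $2A$. A direct differentiation gives $\langle V,X\rangle-\operatorname{div}V=\tr(A\,\Xi_b)$, where
\[
\Xi_b=N^{-1}Y[b]+\tr(N^{-1}N')N^{-1}+N^{-1}N'N^{-1}.
\]
Gaussian integration by parts shows that $W-\varrho_W$ is the symmetric part of $\E[\Xi_b\mid W]$. To justify it, replace $N^{-1}$ by $(N+\eta I)^{-1}$ and let $\eta\downarrow0$, using Step 1.

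\step3{two choices of $b$} In this step, $O(t)$ denotes a matrix whose operator norm has $L^8$ norm at most $Ct$. We have $N^{-1}=I-Y[b\lambda]+N^{-1}Y[b\lambda]^2$, as well as $Y[b\lambda]=O(\theta_1)$ and $Y[b^2\lambda]=O(\lambda_1\theta_1)$. By H\"older's inequality,
\begin{equation}\label{Xi}
\Xi_b=Y[b]-Y[b\lambda]Y[b]+(n+1)\Big(\sum_kb_k^2\lambda_k\Big)I+O(\sqrt n\,\theta_1^2).
\end{equation}
In particular $\Xi_b=Y[b]+O(\sqrt n\,\theta_1)$. Both $b=\lambda$ and $b=\lambda+(\lambda^2-\kappa\lambda)/(2\lambda_1)$ are admissible, and they give the same score. Subtracting, we find
\[
\E\big[Y[\lambda^2]\mid W\big]=\kappa W+O(\theta_1^2).
\]
Insert this in the conditional expectation of \eqref{Xi} for $b=\lambda$, and use $|\cdot|\le\sqrt n\|\cdot\|_\op$. This gives the first bound. The second follows because $\kappa\le\lambda_1$.
\end{proof}

Next we consider a single weight in Gaussian noise.

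\begin{lemma}\label{spike}
Let $Y=gg^T-I$ and $M=\sqrt{1-\lambda^2}\,G+\lambda Y$, where $0<\theta=\sqrt n\lambda\le1-\e/2$. Then $\Delta=\E[Y\mid M]-\lambda M$ satisfies
\[
\|\Delta-\theta^2h_\theta(\bar M)\|_2\le C\theta^2n^{1/4}.
\]
\end{lemma}

\begin{proof}
We first show that $\zeta=(\|M\|_\op-2\sqrt n)_+$ satisfies $\|\zeta\|_q\le C_q$. Condition on $g$, and let $z$ be an independent standard Gaussian vector. By the Sudakov--Fernique inequality, the mean of $\ell_1(M)$ is at most that of
\[
\max_{|u|=1}\big(2\langle z,u\rangle+\lambda\langle g,u\rangle^2\big)\le2|\langle z,g/|g|\rangle|+2\max\big(|z|,|g|^2/\sqrt n\big).
\]
Here we used $\lambda\le n^{-1/2}$ and $2\sqrt{1-t}+t\le2$. Gaussian concentration now bounds the moments of $(\ell_1(M)-2\sqrt n)_+$. The other edge is handled in the same way, since $M\succeq\sqrt{1-\lambda^2}\,G-I$.

Given $M$, the vector $g$ has density proportional to
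\[
\exp\Big(-\frac{|g|^2}2-\frac{|M+\lambda I-\lambda gg^T|^2}{4(1-\lambda^2)}\Big).
\]
Put $\xi=|g|^2-n$, $Q=\E[gg^T\mid M]$, $F=\E[\xi gg^T\mid M]$ and $J=(1+\theta^2)I-\theta\bar M$. Integration by parts under this density gives $(1-\lambda^2)I=(J-2\lambda^2I)Q+\lambda^2F$. Since $\Delta=Q-I-\theta\bar M$, this reads
\begin{equation}\label{JD}
J\Delta=\theta^2(\bar M^2-I-\theta\bar M)+\lambda^2(2Q-I-F).
\end{equation}

We have $J\succeq(\e^2/4-\lambda\zeta)I$. So $\|J^{-1}\|_\op\le8/\e^2$ outside an event of probability at most $C\lambda^8$. As $\|\Delta\|_4\le Cn$, that event contributes $O(n\lambda^2)=O(\theta^2)$ to the $L^2$ norms of $\Delta$ and of $\theta^2h_\theta(\bar M)$. The trivial bounds $\|Q\|_2\le Cn$ and $\|F\|_2\le Cn^{3/2}$ in \eqref{JD} now give $\|\Delta\|_2\le C\sqrt n$. Hence $\|Q\|_2\le C\sqrt n$.

Let $(g',\xi')$ be a conditionally independent copy of $(g,\xi)$ given $M$. Then $g'$ is standard Gaussian and $\|\langle g,g'\rangle\|_2=\|Q\|_2$. Therefore
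\[
\|F\|_2^2=\E\big[\xi\xi'\langle g,g'\rangle^2\big]\le\big\|\xi\xi'|g||g'|\big\|_2\,\|Q\|_2\le Cn^{5/2}.
\]
So the last term in \eqref{JD} is $O(\theta^2n^{1/4})$. Finally $\chi(\bar M)=I$ outside an event of probability $O(n^{-2})$, so inserting the cutoff costs $O(\theta^2)$.
\end{proof}

\begin{lemma}\label{many}
Let $M=aG+\sum_k\lambda_kY_k$, where now $a^2+\sum\lambda_k^2=1$. Assume $a\ge1/\sqrt2$ and $\theta_k=\sqrt n\lambda_k\le(1-\e/2)a$ for all $k$. Let $\tau$ and $f$ be associated with this family. Then $\|\varrho_M\|_2\le C\tau$. If $n\to\infty$ and $a\to1$, then
\[
\varrho_M=2n^{-1/2}f'(\bar M)+o(\tau).
\]
\end{lemma}

\begin{proof}
Put $a_k=(a^2+\lambda_k^2)^{1/2}$ and $M_k=(aG+\lambda_kY_k)/a_k$. Integrating by parts in $G$ gives $\varrho_M=\E[M-G/a\mid M]$. Moreover,
\[
M-\frac Ga=\sum_k\Big(\lambda_kY_k-\frac{\lambda_k^2}aG\Big)=\sum_k\frac{\lambda_ka_k^2}{a^2}\Big(Y_k-\frac{\lambda_k}{a_k}M_k\Big).
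\]
Condition the $k$th term first on $M_k$ and $(Y_j)_{j\ne k}$, which determine $M$. Lemma \ref{spike} yields
\[
\varrho_M=\frac1{a^2\sqrt n}\sum_k\theta_k^3\,\E\big[h_{\theta_k/a_k}(\bar M_k)\mid M\big]+O(\tau n^{-1/4}).
\]
This proves the first claim. If $a\to1$, then $M_k=M+o(n)$ uniformly in $k$, and $M=G+o(n)$. By Fact 1 we may replace $h_{\theta_k/a_k}(\bar M_k)$ by $h_{\theta_k}(\bar M)$, at a total cost $o(\tau)$. By \eqref{ids}, the function $\sum\theta_k^3h_{\theta_k}-2f'$ is $O(\tau)$ and vanishes on a fixed neighborhood of $[-2,2]$. The expected fraction of eigenvalues of $\bar M$ outside this neighborhood tends to zero, which concludes the proof.
\end{proof}

\subsection{Comparison with a tilted GOE}

For $\vartheta>\tau/n$, split the sum defining $W$ as
\begin{equation}\label{split}
W=aW^\flat+W^\sharp,\qquad W^\sharp=\sum_{\theta_k>\vartheta}\lambda_kY_k,\qquad1-a^2=\sum_{\theta_k>\vartheta}\lambda_k^2\le\frac\tau{n\vartheta}.
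\end{equation}
Then $W^\flat$ is again a normalized Wishart matrix. It is independent of $W^\sharp$, and its parameters $\theta_k/a$ are at most $\vartheta/a$.

\begin{prop}\label{upper}
If $\tau\le1/30$, then $D(W,G)\le C\tau$ with a universal $C$.
\end{prop}

\begin{proof}
Take $\vartheta=2\tau/n$, so that $a^2\ge1/2$ and $\vartheta/a\le1/10$. Lemma \ref{flat} and \eqref{LSI} with $f=0$ give $D(W,aG+W^\sharp)\le D(W^\flat,G)\le C\tau$. Since $\theta_1\le\tau^{1/3}<1/3$, Lemma \ref{many} applies with $\e=1/5$ and gives $D(aG+W^\sharp,G)\le C\tau$.
\end{proof}

\begin{prop}\label{tilt}
If $n\to\infty$, $\limsup\theta_1\le1-\e$ and $\tau=o(n)$, then $D(W,G_f)=o(\tau)$.
\end{prop}

\begin{proof}
Let $\delta=\tau/n$ and take $\vartheta=\delta^{2/3}$ in \eqref{split}, so that $a\to1$. Let $\tau^\flat\le\tau/a^3$ be the parameter $\tau$ of $W^\flat$, and set $f_0=\tau^\flat\chi T_3/6$. Since $n\vartheta^2=o(\tau)$, Lemma \ref{flat} gives
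\[
\varrho_{W^\flat}=n^{-1/2}\tau^\flat U_2(\bar W^\flat)+o(\tau)=2n^{-1/2}f_0'(\bar W^\flat)+o(\tau).
\]
The cutoff is harmless here because $\WW(W^\flat,G)\le Cn\vartheta=o(n)$ and $\|\bar W^\flat\|_\op$ has bounded moments. Thus $D(W^\flat,G_{f_0})=o(\tau)$.

We now replace $W^\flat$ by a matrix with a large Gaussian component. Let $V$ be a matrix of the form in Lemma \ref{many}, independent of $W^\sharp$, with $K=\lceil n/\delta\rceil$ parameters all equal to $\theta'=(\tau^\flat/K)^{1/3}=O(\vartheta)$. Its Gaussian coefficient tends to one, since $K\theta'^2/n=O(\delta^{1/3})$. Its function \eqref{fpsi} is $f_0+O(\tau\vartheta)$ in $C^3$. Hence $D(V,G_{f_0})=o(\tau)$, and
\[
D(W,aV+W^\sharp)\le D(W^\flat,V)=o(\tau).
\]
Lemma \ref{many} also applies to $aV+W^\sharp$. Its Gaussian coefficient tends to one, its third power sum is $\tau$, and its function is $f+O(\tau\vartheta)$ in $C^3$. We conclude by \eqref{LSI}.
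\end{proof}

The next lemma uses an approximate transport map, an idea due to \cite{BFG,Shch}.

\begin{lemma}\label{transport}
Let $f,\psi$ be as in \eqref{fpsi}, with $n\to\infty$ and $\tau=o(n)$. Then
\[
\WW\big(G_f,\,G+n^{-1/2}\psi(\bar G)\big)=o(\tau).
\]
\end{lemma}

\begin{proof}
The map $u(x)=x+\psi(x)/n$ is a diffeomorphism with $u'=1+o(1)$, and the second matrix is $M=\sqrt n\,u(\bar G)$. The eigenvalues $x_i$ of $\bar G$ have density proportional to $\prod_{i<j}|x_i-x_j|e^{-n\sum x_i^2/4}$. So the logarithm of the density of $G_f$ with respect to the law of $M$, evaluated at $M$, is a constant plus
\[
\Phi(x)=\sum_i\Big(f(u(x_i))-\frac n4\big(u(x_i)^2-x_i^2\big)\Big)+\sum_{i\le j}\log\Big(1+\frac{\psi[x_i,x_j]}n\Big).
\]
Uniformly in $x$ and $i$,
\[
\partial_i\Phi=f'(x_i)-\frac{\psi(x_i)+x_i\psi'(x_i)}2+\frac1n\sum_j\partial_1\psi[x_i,x_j]+O\Big(\frac{\tau+\tau^2}n\Big).
\]
This is always $O(\tau)$. On $\mathcal R$ it is $o(\tau)$, by the derivative of the second identity in \eqref{ids}. The gradient of a spectral function has the same norm as its gradient in the eigenvalues, which here are $\sqrt n\,u(x_i)$. So the right side of \eqref{LSI} is at most $Cn^{-1/2}\|\nabla\Phi\|_2=o(\tau)$.
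\end{proof}

\subsection{Proof of Theorem \ref{thmT}}

The upper bound in (i) follows from Proposition \ref{upper}. For (ii), we may pass to a subsequence and assume that $\sigma\to\sigma_0\in[0,\infty]$.

\step1{the case $\sigma_0<\infty$} Then $\theta_1\le1-\e$ eventually, for some fixed $\e$, and $\sigma\asymp\tau$. Let $Z=\tr f(\bar G)-\E\tr f(\bar G)$. By Proposition \ref{tilt},
\[
\dT(W,G)=\tfrac12\E\big|e^Z/\E e^Z-1\big|+o(\sigma).
\]
The map $M\mapsto\tr h(\bar M)$ is $\Lip(h)$-Lipschitz. By Gaussian concentration, $Z/\sigma$ is therefore uniformly subgaussian. For the same reason, the terms $m>m_0$ of $f$ contribute to $Z/\sigma$ a variance that tends to zero as $m_0\to\infty$, uniformly in $n$. Facts 3 and 5 then show that $Z/\sigma$ converges in law to $\mathcal N\sim N(0,1)$.

If $\sigma_0>0$, the distance tends to $\frac12\E|e^{\sigma_0\mathcal N-\sigma_0^2/2}-1|=\erf(\sigma_0/\sqrt8)$. If $\sigma_0=0$, it equals $\frac12\E|Z|+o(\sigma)\sim\frac\sigma2\E|\mathcal N|\sim\erf(\sigma/\sqrt8)$.

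\step2{the case $\sigma_0=\infty$} For $u\in(0,1)$, put $W_u=uW+\sqrt{1-u^2}\,G$ and $\sigma(u)^2=\sum_{m\ge3}u^{2m}p_m^2/(2m)$. By Proposition \ref{upper}, for each $n$ the Gaussian summand is the limit in $\dT$ of Wishart matrices with $\Sigma=I_{d'}$, as $d'\to\infty$. Taking $d'$ large enough, Step 1 gives
\begin{equation}\label{Wu}
\dT(W_u,G)\sim\erf\big(\sigma(u)/\sqrt8\big)
\end{equation}
whenever $u=u(n)$ is such that $\sigma(u)$ stays bounded. Given $t>0$, choose $u$ with $\sigma(u)=t$. Since $\dT(W,G)\ge\dT(W_u,G)$, we get $\liminf\dT(W,G)\ge\erf(t/\sqrt8)$. Now let $t\to\infty$.

\step3{the lower bound in {\rm(i)}} Take $u=\frac12(1\wedge\tau^{-1/3})$. Then $u\theta_1\le1/2$, so $\sigma(u)\asymp u^3\tau\asymp\tau\wedge1$. If $|\phi|\le1$, the function $M\mapsto\E\phi(uM+\sqrt{1-u^2}\,G)$ is bounded by one and has a universally bounded Lipschitz constant. Hence $\dT(W_u,G)\le C\dF(W,G)$. As \eqref{Wu} holds along every sequence, the lower bound follows for all $n$ larger than a universal $n_0$.

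For any $n$, the number $\E e^{iW_{11}/2}$ has modulus $\prod(1+\lambda_k^2)^{-1/4}\ge e^{-1/4}$. Its argument is $\frac12\sum(\arctan\lambda_k-\lambda_k)\in[-\kappa/6,-\kappa/12]$. Testing against $\sin(M_{11}/2)$ gives
\begin{equation}\label{sine}
\dW(W,G)\ge\dF(W,G)\ge c\kappa=c\,\tau n^{-3/2},
\end{equation}
which covers $n\le n_0$.\qed

\section{Wasserstein distance}

\subsection{Preliminaries on gaps and outliers}

We need a bound on the gaps of the GOE with no logarithmic loss.

\begin{lemma}\label{gaps}
One has $\E\sum_{i<n}\big(\ell_i(G)-\ell_{i+1}(G)\big)^{5/2}\le Cn^{-1/4}$.
\end{lemma}

\begin{proof}
Superpose the spectra of independent GOE matrices of sizes $n$ and $n+1$. By \cite{FR}, the even-numbered points are distributed as the spectrum of the $n\times n$ GUE with density proportional to $e^{-\tr H^2/2}$. For $-2\le x<y\le2$, let $\nu$ be the number of these points in $(\sqrt nx,\sqrt ny)$. It is distributed as a sum of independent Bernoulli variables \cite{HKPV}, and $\E\nu\ge n\,\scl([x,y])-C$ by \cite{GT}. By concavity of the density, $\scl([x,y])\ge c(y-x)\sqrt{4-x^2}$.

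Let $q(x,y)$ be the probability that $G$ has no eigenvalue in this interval. By interlacing, the GOE of size $n+1$ has at most one eigenvalue there with probability at least $q(x,y)$. Hence
\[
q(x,y)^2\le\PP(\nu\le1)\le e\,\E e^{-\nu}\le C\exp\big(-cn(y-x)\sqrt{4-x^2}\big).
\]
Now $t^{5/2}=\frac{15}4\iint_{0<x<y<t}(y-x)^{1/2}dxdy$. So the parts of the gaps inside $[-2\sqrt n,2\sqrt n]$ contribute at most
\[
Cn^{5/4}\iint_{-2<x<y<2}(y-x)^{1/2}q(x,y)\,dxdy\le Cn^{-1/4}\int_{-2}^2(4-x^2)^{-3/4}dx .
\]
The remaining parts contribute at most $C\,\E(\|G\|_\op-2\sqrt n)_+^{5/2}\le Cn^{-1/4}$, by Fact 3.
\end{proof}

Set $\beta_k=\sqrt n(\theta_k+\theta_k^{-1}-2)\mathbf 1_{\{\theta_k>1\}}$. We locate the outliers by the usual resolvent argument \cite{BGN}, allowing the rank to grow.

\begin{lemma}\label{out}
Let $n\to\infty$, $1\le r=o(n)$ and $\sqrt n\ge\theta_1\ge\dots\ge\theta_r>0$. Then $H=G+n^{-1/2}\sum_{k\le r}\theta_kg_kg_k^T$ satisfies
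\[
\big(\ell_k(H)-2\sqrt n\big)_{k\le r}=\beta+o(r+|\beta|),\qquad\beta=(\beta_k)_{k\le r}.
\]
\end{lemma}

\begin{proof}
For $t\ge0$ let $S_j(t)=\int(2+t-x)^{-j}\scl(dx)$. Then $S_1'=-S_2$ and $S_2(t)\asymp t^{-1/2}(1+t)^{-3/2}$. With $t_k=\beta_k/\sqrt n$, we have $S_1(t_k)\le1/\theta_k$, with equality if $\theta_k\ge1$.

Fix $\eta\in(0,1/2)$ and put $t_*=\eta\sqrt{r/n}\gg n^{-3/5}$. For $t\ge t_*$ let $R=((2+t)I-\bar G)^{-1}$. On $\mathcal R$ and for large $n$, the matrix $R$ is positive definite and
\[
\|R\|_\op\le2/t,\qquad n^{-1}\tr R^2\le2S_2(t),\qquad|n^{-1}\tr R-S_1(t)|\le Cn^{-3/5}S_2(t).
\]
Let $X$ have columns $g_1,\dots,g_r$, and let $K(t)=n^{-1}X^TRX$. Apply Fact 2 in an eigenbasis of $G$, with $u=\log^2n$. Outside an event of superpolynomially small probability,
\begin{equation}\label{K}
\|K(t)-S_1(t)I\|_\op\le C\big(\sqrt\omega+\omega+n^{-3/5}/t\big)\,tS_2(t)=o\big(tS_2(t)\big),
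\end{equation}
where
\[
\omega=\frac{r+\log^2n}{nt^2S_2(t)}\le C_\eta\frac{r+\log^2n}{n^{1/4}r^{3/4}}\to0 .
\]
The number of eigenvalues of $\bar H$ above $2+t$ equals the number of positive eigenvalues of $K(t)-\diag(1/\theta_j)$. We use \eqref{K} at no more than $2r$ values of $t$.

For $t=(1+\eta)t_k+t_*$, we have $S_1(t)\le1/\theta_k-\frac\eta2tS_2(t)$. So $K(t)\prec I/\theta_k$, and $\ell_k(\bar H)\le2+t$.

If $t_k\ge2t_*$, take $t=(1-\eta)t_k$. Then $S_1(t)\ge1/\theta_k+\frac\eta4tS_2(t)$. So $K(t)\succ I/\theta_k$, and $\ell_k(\bar H)\ge2+t$. If $t_k<2t_*$, we simply use $\ell_k(\bar H)\ge\ell_r(\bar G)\ge2-C(r/n)^{2/3}-n^{-3/5}\ge2-t_*$.

In all cases $|\ell_k(H)-2\sqrt n-\beta_k|\le\eta\beta_k+3\eta\sqrt r$. The exceptional events are negligible in $L^2$, because the fourth moments involved are polynomial in $n$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The global scale}

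With $\iota=\int(\theta\wedge1)\,\pi(d\theta)$, the definition \eqref{Psi} gives
\begin{equation}\label{iota}
\Psi/n\le\iota+\sqrt\iota\le2 .
\end{equation}

\begin{lemma}\label{global}
As $n\to\infty$, both $\dW(W,G)/n$ and $\WW(W,G)/n$ equal $\WW(\mu,\scl)+o(1)$. If $\WW(\mu,\scl)\to0$, then $\Psi=o(n)$.
\end{lemma}

\begin{proof}
Let $\hat\mu$ be the empirical spectral measure of $\bar W$. Along a subsequence, $\pi\to\pi_\infty$ weakly on $[0,\infty]$, and $\mu\to\mu_\infty$ and $\E\hat\mu\to\mu_\infty'$ weakly on $\R$.

Fix $z$ with $\operatorname{Im}z>0$. Put $R=(zI-\bar W)^{-1}$, $S_n=n^{-1}\E\tr R$ and $q_k=n^{-1}\E g_k^TRg_k$. Resampling a row of $\mathcal X$ changes $W$ by a matrix of rank at most two. So $n^{-1}\tr R$ has variance $O(1/n)$, by the Efron--Stein inequality. Integration by parts in $g_k$ gives
\[
q_k=S_n+\frac{\theta_k}{n^2}\E\big[\tr R\cdot g_k^TRg_k+g_k^TR^2g_k\big]=S_n+\theta_k\big(S_nq_k+O(n^{-1/2})\big),
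\]
uniformly in $k$. Therefore
\[
zS_n=1+\sum_k\frac{\theta_k}n(q_k-S_n)=1+\int\frac{S_n^2+O(n^{-1/2})}{1-\theta S_n}\,\pi(d\theta).
\]
The limit of $S_n$ is not real, so we can pass to the limit here, and likewise in \eqref{MPeq}. The Cauchy transforms of $\mu_\infty$ and $\mu_\infty'$ are thus both right inverses of
\[
\mathcal K(w)=\frac1w+\int_{[0,\infty)}\frac w{1-\theta w}\,\pi_\infty(d\theta).
\]
Both behave like $1/z$ nontangentially at infinity, so their ranges share an open set. They therefore agree on an open set, and $\mu_\infty=\mu_\infty'$. By the variance bound, $\hat\mu\to\mu_\infty$ weakly in probability.

Entries of $W$ with disjoint index sets are independent, and their fourth moments are bounded. Hence $\int x^2d\hat\mu=|W|^2/n^2\to1$ in $L^2$. In terms of quantile functions,
\[
\WW(\nu,\scl)^2=\int x^2d\nu+1-2\int_0^1F_\nu^{-1}F_\scl^{-1},
\]
and the last integral is weakly continuous on sets of bounded second moment. So $\WW(\hat\mu,\scl)-\WW(\mu,\scl)\to0$ in $L^2$. Under every coupling, $|\ell(W)-\ell(G)|/n=\WW(\hat\mu,\scl)+o(1)$ by Fact 3. Fact 1 now gives the first claim.

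If $\WW(\mu,\scl)\to0$, then $\mathcal K(w)=1/w+w$, that is, $\int_{[0,\infty)}(1-\theta w)^{-1}\pi_\infty(d\theta)=1$. Taking imaginary parts gives $\pi_\infty((0,\infty))=0$, and then $\pi_\infty=\delta_0$. Conclude by \eqref{iota}.
\end{proof}

\subsection{Proof of Theorem \ref{thmW}}

In Steps 1--3 we assume $n\to\infty$ and $\Psi=o(n)$, and prove the formula displayed in (iii). Fix $\e\in(0,1/4)$. Below, $C$ and the constants in $O(\cdot)$ are universal, whereas $o(\cdot)$ may depend on $\e$.

Let $r$ be the number of $k$ with $\theta_k>1-\e$. Then $r\le C\Psi=o(n)$. We view $\beta$ as a vector of $\R^n$, and note that $|\beta|\le\Psi$. Distinguishing $\theta_k\le1+\e$ from $\theta_k>1+\e$, we get
\begin{equation}\label{Gam}
\Gamma:=\sum_{k\le r}\big(\theta_k^2-(1-\e)^2\big)\le4\e r+C_\e|\beta|^2/n\le C\e\Psi+o(\Psi).
\end{equation}
Put $\lambda'=(1-\e)/\sqrt n$, $\alpha=(1-\sum_{k\le r}\lambda_k^2)^{1/2}$ and $\alpha'=(1-r\lambda'^2)^{1/2}$. Then $\alpha'^2-\alpha^2=\Gamma/n$ and $\alpha,\alpha'\to1$. Let $\psi_1$ be the function $\psi$ of the family $(\theta_k)_{k>r}$, and $\psi_2$ that of $r$ copies of $1-\e$. Write $\psi_j(\gamma)=(\psi_j(\gamma_i))_{i\le n}$.

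\step1{displacement of the bulk} Apply Proposition \ref{tilt} and Lemma \ref{transport} to $\alpha^{-1}\sum_{k>r}\lambda_kY_k$. We obtain a GOE matrix $G_1$, independent of $g_1,\dots,g_r$, such that
\[
W=Z+n^{-1/2}\psi_1(\bar G_1)+o(\Psi),\qquad Z:=\alpha G_1+\sum_{k\le r}\lambda_kY_k .
\]
Since $Z=G_1+o(n)$, Fact 1 lets us replace $\psi_1(\bar G_1)$ by $\psi_1(\bar Z)$. The map $x\mapsto x+\psi_1(x)/n$ is increasing, and $\ell(Z)=\sqrt n\gamma+o(n)$. Hence
\begin{equation}\label{s1}
\ell(W)=\ell(Z)+n^{-1/2}\psi_1(\gamma)+o(\Psi).
\end{equation}
Next let $Z'=\alpha'G_1+\lambda'\sum_{k\le r}Y_k$, and apply Lemma \ref{many}, \eqref{LSI} and Lemma \ref{transport} to it. On an extension of the probability space, we obtain in the same way a GOE matrix $G_2$ with
\begin{equation}\label{s2}
\ell(Z')=\ell(G_2)+n^{-1/2}\psi_2(\gamma)+o(\Psi).
\end{equation}

\step2{from $Z'$ to $Z$} If $r=0$ then $Z=Z'$, so assume $r\ge1$. Let $P=\sum_{k\le r}(\lambda_k-\lambda')g_kg_k^T\succeq0$. Since $\sum_{k\le r}(\theta_k-1+\e)\le\Gamma$, we have $Z=Z'+P+O(\Gamma)$. The differences $\delta_i=\ell_i(Z'+P)-\ell_i(Z')$ are nonnegative, and $\E\sum_i\delta_i=\E\tr P\le\sqrt n\,\Gamma$.

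Both $Z'$ and $Z'+P$ are positive perturbations of rank at most $r$ of $\alpha'G_1-r\lambda'I$. By interlacing, $\delta_i\le\ell_{i-r}(G_1)-\ell_i(G_1)$ for $i>r$. Lemma \ref{gaps} gives $\E\sum_{i>r}\delta_i^{5/2}\le Cr^{5/2}n^{-1/4}$. By H\"older's inequality,
\[
\E\sum_{i>r}\delta_i^2\le(\sqrt n\,\Gamma)^{1/3}\big(Cr^{5/2}n^{-1/4}\big)^{2/3}\le C\,\Gamma^{1/3}r^{5/3}.
\]

For the indices $i\le r$, replace $\alpha'G_1-r\lambda'I$ by $G_1$. This moves each eigenvalue by $O(r/\sqrt n)$, hence the vector of the first $r$ by $o(r)$. Lemma \ref{out}, applied to both matrices, gives $(\delta_i)_{i\le r}=(\beta_i)_{i\le r}+o(\Psi)$. Together with \eqref{Gam}, this shows
\begin{equation}\label{s3}
\ell(Z)=\ell(Z')+\beta+O(\e^{1/6}\Psi)+o(\Psi).
\end{equation}

\step3{the length of the displacement} Put $\psi=\psi_1+\psi_2$ and $\Psi_a^2=\Psi^2+n^2(a-1)^2$. By \eqref{s1}--\eqref{s3} and Fact 3,
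\[
\ell(W)-\ell(aG_2)=v+O(\e^{1/6}\Psi_a)+o(\Psi_a),\qquad v=n^{-1/2}\psi(\gamma)+(1-a)\sqrt n\,\gamma+\beta .
\]
The vector $v$ is deterministic. Its first two summands have coordinates bounded by $C_\e\Psi_a/\sqrt n$, and $\beta$ has $o(n)$ nonzero coordinates. So their inner products with $\beta$ are $o(\Psi_a^2)$. Riemann sums and the orthonormality of the $U_j$, with $U_1(x)=x$, now give
\[
|v|^2=\sum_{m\ge3}\frac1{m^2}\Big(\sum_k\big(\theta_k\wedge(1-\e)\big)^m\Big)^2+n^2(1-a)^2+|\beta|^2+o(\Psi_a^2).
\]
Replacing $1-\e$ by $1$ changes the $m$th inner sum by at most $r(1\wedge m\e)$, and $\sum_m(1\wedge m\e)^2/m^2\le C\e$. Thus $|v|=(1+O(\sqrt\e)+o(1))\Psi_a$. By Fact 1,
\[
\big|\E[\ell(W)-\ell(aG_2)]\big|\le\dW(W,aG)\le\WW(W,aG)\le\|\ell(W)-\ell(aG_2)\|_2 .
\]
Both ends equal $(1+O(\e^{1/6})+o(1))\Psi_a$. Let $n\to\infty$ and then $\e\to0$.

\step4{proof of {\rm(ii)}} Along a subsequence, either $\Psi/n$ is bounded below or $\Psi=o(n)$. In the first case, Lemma \ref{global} shows that $\WW(\mu,\scl)$ is bounded below, and gives (ii).

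In the second case, replace $n$ by $Nn$ and repeat each $\theta_k$ exactly $N$ times. This leaves $\pi$ and $\mu$ unchanged and multiplies $\Psi$ by $N$. By Lemma \ref{global}, we can choose $N=N(n)$ so large that the Wasserstein distance in the new model is $Nn\WW(\mu,\scl)+o(N\Psi)$. By Step 3, this distance is equivalent to $N\Psi$. Hence $n\WW(\mu,\scl)\sim\Psi$, which completes (ii) and (iii).

\step5{proof of {\rm(i)}} If (i) failed, there would be a sequence along which $\dW(W,G)/\Psi\to0$ or $\WW(W,G)/\Psi\to\infty$. We may assume that $n\to\infty$ or that $n$ is constant.

Suppose $n\to\infty$. Subsequences with $\Psi=o(n)$ are excluded by (iii). On the others, $\Psi$ and both distances are of order $n$, by \eqref{iota} and Lemma \ref{global}. This is a contradiction.

Suppose $n$ is constant. Then $\Psi\asymp\tau$, and $\dW(W,G)\ge c\tau$ by \eqref{sine}. Also $\WW(W,G)\le C\tau$, by Proposition \ref{upper} if $\tau\le1/30$ and by $\WW(W,G)\le2\sqrt{n(n+1)}$ otherwise. This is again a contradiction.\qed

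\section{Further results}

\subsection{Stationary rows: proof of Corollary \ref{cor}}

The first assertion follows from part (i) of both theorems.

For (i), put $m_j=d^{-1}\tr\Sigma^j$. Then $m_1=1$, so $1\le m_2\le m_3^{1/2}$ and
\[
1\le m_3^{1/4}\le\frac{\tau}{\sqrt{n^3/d}}=\frac{m_3}{m_2^{3/2}}\le m_3 .
\]
It remains to decide when $m_3$ is bounded. All integrals below use the normalized Lebesgue measure on the circle. Suppose there is a spectral density $h\in L^3$. The eigenvalues of $\Sigma$ are $\int h|P_k|^2$, for orthonormal trigonometric polynomials $P_k$ with $\sum_k|P_k|^2=d$. Jensen's inequality gives $m_3\le\int h^3$.

Conversely, the Fej\'er means of the spectral measure are $h_d(x)=\langle\Sigma u_x,u_x\rangle$, where $u_x=d^{-1/2}(e^{ikx})_{k\le d}$. Jensen's inequality gives $\int h_d^3\le m_3$. If $m_3$ is bounded, weak compactness yields a density in $L^3$. The case $s\in\ell^{3/2}$ follows from the Hausdorff--Young inequality.

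For (ii), if $H\le1/2$ then $s\in\ell^1$ and (i) applies. If $H>1/2$, then $s(k)$ is positive and of order $(1+|k|)^{2H-2}$. So $m_2\asymp1$ for $H<3/4$, and $m_2\asymp\log d$ for $H=3/4$. Order the three indices in $\tr\Sigma^3$ and call their gaps $j\le k$. Then
\[
m_3\asymp\sum_{0\le j\le k\le d}s(j)s(k)^2\asymp\sum_{k=1}^dk^{6H-5},
\]
and the four cases follow.\qed

\subsection{Correlated rows}

Suppose that $\E[\mathcal X_{ij}\mathcal X_{i'j'}]=R_{ii'}\Sigma_{jj'}$ with $R$ invertible. The centered and normalized Wishart matrix is then distributed as $R^{1/2}WR^{1/2}$, and its Gaussian counterpart as $R^{1/2}GR^{1/2}$. The statements of Theorem \ref{thmT} about $\dT$ therefore hold unchanged. By Theorem \ref{thmW}, the Wasserstein distance lies between $c\,\ell_n(R)\Psi$ and $C\ell_1(R)\Psi$.

For instance, let $R=(r(i-i'))$ with $r\in\ell^1$, and let $s\in\ell^{3/2}$. Then $n^3/d\to0$ suffices. In \cite[Section 4]{NZ} the condition is $n^8/d\to0$, with $s\in\ell^{4/3}$.

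\section{Conclusion and open problems}

For independent Gaussian rows, the distance to the GOE is now known to first order as $n\to\infty$, whatever the covariance. The parameter $\tau$ decides whether it vanishes. Higher power sums determine its value in the critical window, and outliers affect the Wasserstein distance beyond it. Three questions are not settled here.

\medskip
\underline{\bf Q.1}: Our universal constants come partly from compactness, and are not explicit. What are their best values?

\smallskip
\underline{\bf Q.2}: Do the same equivalents hold for rows $\Sigma^{1/2}\xi$, where $\xi$ has independent non-Gaussian coordinates with a smooth density?

\smallskip
\underline{\bf Q.3}: For correlated rows, what is the exact dependence of the Wasserstein distance on $R$?

\end{document}
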